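\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the Friz--Shekhar estimates for Loewner trace: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz and Shekhar proved a pathwise bound on the derivative of the inverse Loewner map for drivers with $\kappa$-Lipschitz quadratic variation, $\kappa<2$, and a regularity theorem for the traces of finite energy drivers. We derive both from one identity for the angle of the reverse flow. The pathwise bound is obtained without rough paths or a H\"older assumption, and holds for all $\kappa<8$. The finite energy theorem is obtained by calculus alone, without distortion theorems, results on $1/2$-H\"older drivers, or subdivision of time.
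\end{abstract}

\maketitle

\section{Introduction}

Loewner's equation turns a \emph{driver}, that is, a continuous path $U:[0,T]\to\mathbb{R}$ with $U_0=0$, into growing compact subsets of the closed upper half-plane $\overline{\HH}$. For $z\in\overline{\HH}\setminus\{0\}$ one solves
\begin{equation}\label{LDE}
\dot g_t(z)=\frac{2}{g_t(z)-U_t},\qquad g_0(z)=z,
\end{equation}
up to the time $\tau(z)\in(0,T]\cup\{\infty\}$ at which $g_t(z)-U_t$ tends to $0$. Put $\tau(0)=0$ and $K_t=\{\tau\le t\}$. Then $g_t$ maps $\HH\setminus K_t$ conformally onto $\HH$ (see \cite[Ch.~4]{Law}), and we write
\[
f_t=g_t^{-1},\qquad \hat f_t(z)=f_t(z+U_t).
\]
A continuous curve $\gamma$ is the \emph{trace} if $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for every $t$. Not every driver has one. Drivers of $1/2$-H\"older norm less than $4$ do \cite{MR,Lind,RTZ}. So does $\sqrt\kappa B$ for a Brownian motion $B$, which Rohde and Schramm proved for $\kappa\neq8$ by estimating $\hat f_t'(iy)$ and applying the following criterion.

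\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{thm:RS}
If $\gamma_t=\lim_{y\downarrow0}\hat f_t(iy)$ exists for all $t$ and is continuous in $t$, then $\gamma$ is the trace.
\end{theorem}

Friz and Shekhar \cite{FS} found deterministic estimates on $\hat f_t'(iy)$ for two classes of drivers. We give short proofs of both of their theorems, in somewhat stronger form. Our statements carry the same numbers as theirs. Theorem \ref{thm:RS} will be needed only for Corollary \ref{cor}.

The first class is the space $\mathcal{H}_T$ of absolutely continuous paths with finite energy $\|U\|_T^2=\int_0^T\dot U_s^2\,ds$.

\begin{theorem}\label{thm:CM}
Let $U\in\mathcal{H}_T$ be a driver.

\noindent (i) For all $y>0$ and $t\in[0,T]$,
\[
|f_t'(iy+U_t)|\le\exp\bigl[\tfrac18\|U\|_t^2\bigr].
\]

\noindent (ii) The trace $\gamma$ exists and is simple, with $\gamma(0,T]\subset\HH$ and $K_t=\gamma[0,t]$.

\noindent (iii) It is $1/2$-H\"older, with $\|\gamma\|_{1/2}\le 2\exp\bigl[\tfrac5{16}\|U\|_T^2\bigr]$.

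\noindent (iv) The path $t\mapsto\gamma(t^2)$ is Lipschitz on $[0,\sqrt T]$ with the same constant. Hence $\gamma$ has finite length and is Lipschitz on $[t_0,T]$ for every $t_0>0$.

\noindent (v) If drivers $U^n$ are bounded in $\mathcal{H}_T$ and converge uniformly to $U$, then their traces converge to $\gamma$ in $(1/2-\epsilon)$-H\"older norm, for every $\epsilon\in(0,1/2)$.

\noindent (vi) They also converge in $(1+\epsilon)$-variation, for every $\epsilon>0$. In particular this holds if $U^n\to U$ in $\mathcal{H}_T$.
\end{theorem}

In \cite{FS} the constant in (i) is $1/4$, and those in (iii) and (iv) are not explicit.

The second class is defined through F\"ollmer's calculus \cite{Foe}. Fix partitions $\pi=(\pi_n)$ of $[0,T]$ with mesh tending to zero. For continuous paths $U$ and $V$ set
\[
[U]^\pi_t=\lim_n\sum_{[u,v]\in\pi_n}(U_{v\wedge t}-U_{u\wedge t})^2,\qquad
\int_0^tV\,d^\pi U=\lim_n\sum_{[u,v]\in\pi_n}V_u\,(U_{v\wedge t}-U_{u\wedge t}).
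\]
We call $V$ \emph{F\"ollmer integrable} against $U$ if the second limit exists for all $t$. We write $U\in\mathcal{Q}_T^{\pi,\kappa}$ if the first exists for all $t$ and is $\kappa$-Lipschitz in $t$.

For fixed $t$ we work with the reversed driver
\[
\beta_s=U_t-U_{t-s},\qquad 0\le s\le t.
\]
Brackets and integrals in reversed time are taken along the reflected partitions $\{t-(u\wedge t):u\in\pi_n\}$, still denoted by $\pi$. Thus $[\beta]^\pi_s=[U]^\pi_t-[U]^\pi_{t-s}$. Given $y>0$, define the continuous function
\[
\dot G_s=\Re\frac{2}{g_{t-s}(\hat f_t(iy))-U_{t-s}},\qquad 0\le s\le t.
\]
This is the integrand of \cite{FS}. By \eqref{rev} below, $\dot G_s$ is determined by $y$ and $\beta|_{[0,s]}$.

\begin{theorem}\label{thm:main}
Let $0\le\kappa<8$. There are constants $b>2$, $p>1$, $\epsilon>0$ and $c>0$, depending only on $\kappa$ and with $c=1$ if $\kappa<2$, such that the following holds. Let $U\in\mathcal{Q}_T^{\pi,\kappa}$ be a driver, $t\in[0,T]$ and $y>0$, and write $\beta=N+A$ with any $A\in\mathcal{H}_t$. Then $V=c\,\dot G$ is F\"ollmer integrable against $N$, and
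\begin{equation}\label{key}
|f_t'(iy+U_t)|^b\le\exp\biggl(b\int_0^tV\,d^\pi N-\frac{pb^2}{2}\int_0^tV^2\,d[N]^\pi\biggr)\exp\biggl(\frac{b}{4\epsilon}\|A\|_t^2\biggr).
\end{equation}
\end{theorem}

Theorem 3 of \cite{FS} is the case $\kappa<2$, under the further assumption that $U$ is $\alpha$-H\"older for some $\alpha>1/3$. The probabilistic consequence drawn there extends accordingly.

\begin{corollary}\label{cor}
Let $\kappa<8$, and let $U$ be a random driver which almost surely lies in $\mathcal{Q}_T^{\pi,\kappa}$ and is $\alpha$-H\"older for all $\alpha<1/2$. Suppose that, for each $t$, $\beta$ is a continuous semimartingale in some filtration, with local martingale part $N$ and drift $A\in\mathcal{H}_t$. If $\sup_t\mathbb{E}\exp(\mu\|A\|_t^2)<\infty$ for $\mu=\frac{pb}{4\epsilon(p-1)}$, then the trace exists almost surely.
\end{corollary}

\begin{proof}
We argue as in \cite{FS}. Since $V$ is continuous and adapted, the integrals in \eqref{key} agree almost surely with It\^o's. The $p$-th power of the first factor on the right is the stochastic exponential of $pb\int V\,dN$, so its mean is at most $1$. By H\"older's inequality,
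\[
\mathbb{E}|\hat f_t'(iy)|^b\le\bigl(\mathbb{E}\exp(\mu\|A\|_t^2)\bigr)^{1-1/p},
\]
and Lemma \ref{lem:mom} of the appendix applies.
\end{proof}

Both theorems come from following the nonnegative quantity $-2\log\sin\theta$ along the reverse flow, where $\theta$ is the argument of the moving point. The next two remarks compare this with earlier proofs.

\begin{remark}
In \cite{FS}, Theorem \ref{thm:main} is proved by representing $\log|f_t'|$ through a controlled rough integral, which is then converted into a F\"ollmer integral. The closest later work is that of Margarint, Shekhar and Yuan \cite[Proposition 3.1]{MSY}. For semimartingales they apply It\^o's formula to $\log|Z|^2$, with $Z$ the reverse flow, and adjust the three exponents of the Rohde--Schramm observable $|f'|^\lambda(\Im Z)^\zeta(\sin\theta)^{-r}$ from \cite{RS}. Existence of the trace for non-constant $\kappa$ bounded below $8$ is their result; they state a uniform moment bound of order above $2$ on $|f'|$ itself for $\kappa<4$. Our Sections \ref{sec:exact}--\ref{sec:main} are a deterministic and reduced form of that computation. The power of $\Im Z$ is dropped, a single parameter $c$ remains, and the range $\kappa<8$ is read off from the product $(4c-1)(2-c\kappa)$. The drift $A$ is absorbed as in \cite{FS}.
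\end{remark}

\begin{remark}
The larger saving is in Theorem \ref{thm:CM}. Its proof in \cite{FS} uses Theorem \ref{thm:RS}, Koebe's theorem and the distortion lemmas of \cite{JVL}. It takes simplicity and a cone condition from \cite{Lind,RTZ}, which requires cutting $[0,T]$ into pieces where $\|U\|_{1/2}<4$. Other routes to (ii) use quasiconformal maps \cite{Wang} or solve the reverse equation from its singularity \cite{STW}. We need none of these. We keep from \cite{FS} the idea of bounding $\hat f_s'$ in a cone and composing Loewner maps, and the interpolation in (v) and (vi). The difference is that the angle identity gives the cone condition together with the derivative bound, whatever the energy. One integration along a ray then yields (iii) and (iv) at once. The sharp cone bound itself is due to Wang \cite[Proposition 3.1]{Wang}, and Mesikepp \cite{Mes} gave a deterministic proof of it.
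\end{remark}

\section{Exact formulas along the reverse flow}\label{sec:exact}

Fix $t\in[0,T]$ and $z=x+iy\in\HH$. The path $Z_s=X_s+iY_s=g_{t-s}(\hat f_t(z))-U_{t-s}$ runs in $\HH$ from $Z_0=z$ to $Z_t=\hat f_t(z)$. By \eqref{LDE},
\begin{equation}\label{rev}
Z_s=z+\beta_s-\int_0^s\frac{2}{Z_r}\,dr.
\end{equation}
So $G=\beta-X$ and $Y$ are $C^1$, with $\dot G=2X/|Z|^2$ and $\dot Y=2Y/|Z|^2>0$. Differentiating \eqref{rev} in $z$ gives $\hat f_t'(z)=\exp\int_0^t2Z_r^{-2}\,dr$. Hence
\begin{equation}\label{der}
\log|\hat f_t'(z)|=\int_0^t\ell_r\,dr,\qquad
\ell:=\frac{2(X^2-Y^2)}{|Z|^4}=\frac{\dot G^2-\dot Y^2}{2}=\dot G^2-\frac{\dot Y}{Y}.
\end{equation}
For $s\le t$, let $\hat f_{s,t}$ be the map $\hat f_{t-s}$ of the shifted driver $U_{s+\cdot}-U_s$. Uniqueness in \eqref{LDE} gives
\begin{equation}\label{flow}
\hat f_t=\hat f_s\circ\hat f_{s,t}.
\end{equation}
These facts are standard. We measure the angle by
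\[
\sigma(z)=\frac{|z|^2}{(\Im z)^2}=\frac{1}{\sin^2(\arg z)},\qquad S_s=\log\sigma(Z_s)\ge0.
\]

\begin{lemma}\label{lem:angle}
If $\beta$ has a continuous bracket $[\beta]^\pi$, then $\dot G$ is F\"ollmer integrable against $\beta$, and
\begin{equation}\label{angle}
S_s=S_0+\int_0^s\dot G\,d^\pi\beta-2\int_0^s\dot G^2\,dr-\frac12\int_0^s\ell\,d[\beta]^\pi,\qquad 0\le s\le t.
\end{equation}
\end{lemma}

\begin{proof}
We have $S_r=F(r,\beta_r)$ for the $C^{1,2}$ function $F(r,\xi)=\log\bigl(1+(\xi-G_r)^2/Y_r^2\bigr)$. At $(r,\beta_r)$,
\[
\partial_\xi F=\frac{2X}{|Z|^2}=\dot G,\qquad
\partial_\xi^2F=-\ell,\qquad
\partial_rF=-\dot G\Bigl(\dot G+\frac{X\dot Y}{Y}\Bigr)=-2\dot G^2.
\]
So \eqref{angle} is F\"ollmer's It\^o formula \cite{Foe}, whose proof we recall. With $\Delta=\beta_v-\beta_u$, Taylor's formula gives
\[
S_v-S_u=\dot G_u\Delta-2\dot G_u^2(v-u)-\tfrac12\ell_u\Delta^2+o(v-u+\Delta^2),
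\]
uniformly as $v-u\downarrow0$. Sum over the intervals of $\pi_n$, cut off at $s$. The measures $\sum\Delta^2\delta_u$ converge weakly to $d[\beta]^\pi$ on $[0,s]$, because their distribution functions converge. Thus the second and third sums converge to the corresponding terms of \eqref{angle}, and the error vanishes. Therefore the first sum converges too.
\end{proof}

\section{A pathwise bound on $f'$}

\begin{proposition}\label{prop}
Let $U\in\mathcal{Q}_T^{\pi,\kappa}$ and $z=iy$. If $c\ge1/4$ and $c\kappa\le2$, then
\[
\log|\hat f_t'(iy)|\le c\int_0^t\dot G\,d^\pi\beta-c^2\int_0^t\dot G^2\,d[\beta]^\pi-\frac{(4c-1)(2-c\kappa)}{4}\int_0^t\dot G^2\,dr.
\]
\end{proposition}

\begin{proof}
Write $d[\beta]^\pi_r=k_r\,dr$ with $0\le k\le\kappa$, and note that $S_0=0$. Adding $cS_t\ge0$ to \eqref{der} gives
\[
\log|\hat f_t'(iy)|\le c\int_0^t\dot G\,d^\pi\beta+\int_0^t\Bigl[\Bigl(1-\frac{ck}{2}\Bigr)\ell-2c\,\dot G^2\Bigr]dr.
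\]
Since $ck\le2$ and $\ell\le\dot G^2/2$, the last integrand is at most $\dot G^2$ times
\[
\frac12-\frac{ck}{4}-2c=-c^2k-\frac{(4c-1)(2-ck)}{4}\le-c^2k-\frac{(4c-1)(2-c\kappa)}{4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

As $\kappa<8$, we can choose $c>1/4$ with $c\kappa<2$. We take $c=1$ if $\kappa<2$. Put
\[
\epsilon=\frac{(4c-1)(2-c\kappa)}{8c^2},\qquad p=\sqrt{1+\epsilon/8},\qquad b=2p.
\]
The path $A$ is absolutely continuous, so it has zero bracket. Hence $[N]^\pi=[\beta]^\pi$, and by Lemma \ref{lem:angle} the integral $\int V\,d^\pi N=\int V\,d^\pi\beta-\int V\dot A\,dr$ exists. Apply Proposition \ref{prop}, and then use $V\dot A\le\epsilon V^2+\dot A^2/(4\epsilon)$ and $d[N]^\pi\le8\,dr$:
\begin{align*}
\log|\hat f_t'(iy)|
&\le\int_0^tV\,d^\pi N-\int_0^tV^2\,d[N]^\pi+\int_0^t(V\dot A-2\epsilon V^2)\,dr\\
&\le\int_0^tV\,d^\pi N-\Bigl(1+\frac\epsilon8\Bigr)\int_0^tV^2\,d[N]^\pi+\frac{\|A\|_t^2}{4\epsilon}.
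\end{align*}
Since $1+\epsilon/8=pb/2$, multiplying by $b$ and exponentiating gives \eqref{key}. \qed

\section{The finite energy case, proof of Theorem \ref{thm:CM}}

Now $\beta$ has zero bracket, $d^\pi\beta=\dot\beta\,dr$ and $\|\beta\|_t=\|U\|_t$.

\medskip
(i) Proposition \ref{prop} with $\kappa=0$ and $c=1/2$ gives
\[
\log|\hat f_t'(iy)|\le\frac12\int_0^t(\dot G\dot\beta-\dot G^2)\,dr\le\frac18\|U\|_t^2.
\]

The other parts rest on the following lemma.

\begin{lemma}\label{lem:tip}
Let $E=\|U\|_t^2$. The limit $\gamma_t=\lim_{y\downarrow0}\hat f_t(iy)$ exists, and for all $z\in\HH$,
\begin{equation}\label{ray}
|\hat f_t(z)-\gamma_t|\le e^{5E/16}\,\sigma(z)\Bigl(\sqrt{|z|^2+4t}-2\sqrt t\Bigr).
\end{equation}
If $t>0$, then
\begin{equation}\label{cone}
\gamma_t\in\HH,\qquad\sigma(\gamma_t)\le e^{E/8},\qquad|\gamma_t|^2\le4t\,e^{E/8}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{angle}, $\dot S=\dot G\dot\beta-2\dot G^2$. This is at most $\dot\beta^2/8$, and also at most $\dot\beta^2/4-\dot G^2$. Integrating, and using $S_t\ge0$,
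\begin{equation}\label{two}
S_s\le S_0+E/8\quad(0\le s\le t),\qquad\int_0^t\dot G^2\,dr\le S_0+E/4.
\end{equation}
Since $\frac{d}{ds}Y^2=4e^{-S}$ and $y^2=|z|^2/\sigma(z)$, the first bound gives
\begin{equation}\label{height}
\frac{|z|^2+4t}{\sigma(z)\,e^{E/8}}\le Y_t^2\le y^2+4t.
\end{equation}
By \eqref{der}, \eqref{height} and the second bound,
\[
|\hat f_t'(z)|=\frac{y}{Y_t}\exp\int_0^t\dot G^2\,dr\le e^{5E/16}\,\sigma(z)\,\frac{|z|}{\sqrt{|z|^2+4t}}.
\]
So $\hat f_t$ is Lipschitz on each convex cone $\{\sigma\le M\}$, $M\ge1$, and has a limit at its vertex $0$. All these cones contain the positive imaginary axis, so the limit is always the same point $\gamma_t$. Integrating the last bound along the segment from $0$ to $z$, on which $\sigma$ is constant, gives \eqref{ray}. For \eqref{cone}, take $z=iy$ and let $y\downarrow0$ in \eqref{height} and in the bound $S_t\le E/8$.
\end{proof}

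(iii), (iv) Let $0\le s<t\le T$, and put $\lambda=\exp[(\|U\|_t^2-\|U\|_s^2)/8]\ge1$. By \eqref{cone} for the shifted driver, the point $\gamma_{s,t}=\lim_{y\downarrow0}\hat f_{s,t}(iy)$ lies in $\HH$, where $\hat f_s$ is continuous. So \eqref{flow} and \eqref{cone} give
\begin{equation}\label{shift}
\gamma_t=\hat f_s(\gamma_{s,t}),\qquad\sigma(\gamma_{s,t})\le\lambda,\qquad|\gamma_{s,t}|^2\le4\lambda(t-s).
\end{equation}
Apply \eqref{ray} at time $s$ with $z=\gamma_{s,t}$. By concavity, $\sqrt{s+\lambda(t-s)}-\sqrt s\le\lambda(\sqrt t-\sqrt s)$. Hence
\begin{equation}\label{lip}
|\gamma_t-\gamma_s|\le2\lambda^2e^{5\|U\|_s^2/16}(\sqrt t-\sqrt s)\le2e^{5\|U\|_t^2/16}(\sqrt t-\sqrt s).
\end{equation}
This is (iv). It implies (iii) because $\sqrt t-\sqrt s\le\sqrt{t-s}$.

\medskip
(ii) By \eqref{lip}, $\gamma$ is a continuous curve, and $\gamma_0=0$. Let $t>0$. By \eqref{shift}, $\gamma_t\in\HH\setminus K_s$ for all $s<t$, and $g_s(\gamma_t)-U_s=\gamma_{s,t}\to0$ as $s\uparrow t$. Thus $\tau(\gamma_t)=t$. It follows that $\gamma$ is injective and $\gamma[0,t]\subset K_t$.

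For the reverse inclusion, let $z\ne0$ have $\tau=\tau(z)\le T$. We show that $z=\gamma_\tau$. The point is that $W_s=g_s(z)-U_s$ tends to $0$ vertically (compare \cite{Mes}), which we check by squaring the equation, as is done in \cite{STW}. By \eqref{LDE},
\[
W_s^2=-4(\tau-s)+2\int_s^\tau W\dot U\,dr.
\]
Let $h=\tau-s\downarrow0$ and $m=\sup_{[s,\tau)}|W|$. By Cauchy--Schwarz, $\int_s^\tau|\dot U|\,dr=o(\sqrt h)$. Hence $m^2\le4h+m\cdot o(\sqrt h)$, so $m=O(\sqrt h)$, and then $W_s^2=-4h+o(h)$. As $\Im W_s\ge0$, we get $W_s\in\HH$ and $\sigma(W_s)\to1$. Now \eqref{ray} gives $|z-\gamma_s|=|\hat f_s(W_s)-\gamma_s|=O(|W_s|)\to0$, so $z=\gamma_\tau$. Therefore $K_t=\gamma[0,t]$, and $\gamma$ is the trace.

\medskip
(v), (vi) Let $R$ bound $\|U\|_T$ and all $\|U^n\|_T$, and let $\gamma^n$ be the trace of $U^n$. By (i), $|\gamma_t-\hat f_t(iy)|\le ye^{R^2/8}$, and likewise for $U^n$. The map $z\mapsto2/z$ is $2/y^2$-Lipschitz on $\{\Im z\ge y\}$, so Gronwall's lemma applied to \eqref{rev} gives
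\[
\|\gamma^n-\gamma\|_\infty\le2ye^{R^2/8}+2e^{2T/y^2}\|U^n-U\|_\infty\qquad\text{for all }y>0.
\]
Thus $D^n=\gamma^n-\gamma$ tends to $0$ uniformly. By \eqref{lip} it is bounded in $1/2$-H\"older norm and in $1$-variation. Both claims now follow from
\[
\|D^n\|_{1/2-\epsilon}\le(2\|D^n\|_\infty)^{2\epsilon}\|D^n\|_{1/2}^{1-2\epsilon},\qquad
\|D^n\|_{(1+\epsilon)\text{-var}}^{1+\epsilon}\le(2\|D^n\|_\infty)^{\epsilon}\|D^n\|_{1\text{-var}}.
\]
This proves Theorem \ref{thm:CM}. \qed

\section*{Appendix}

The passage from moments to the trace, used only in Corollary \ref{cor}, is a form of the standard argument of \cite{RS,JVL}. Besides Theorem \ref{thm:RS} it uses Koebe's distortion theorem: if $f$ is univalent on the disc $\{|w-w_0|<r\}$, then $|f'(w)|\le12|f'(w_0)|$ for $|w-w_0|\le r/2$.

\begin{lemma}\label{lem:mom}
Let $U$ be a random driver which is almost surely $\alpha$-H\"older for all $\alpha<1/2$. If $\sup_{t,y}\mathbb{E}|\hat f_t'(iy)|^b<\infty$ for some $b>2$, then the trace exists almost surely.
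\end{lemma}

\begin{proof}
Fix $a\in(2,b)$. For $y\in(0,1]$, let $M(y)$ be the maximum of $|\hat f_s'(iy)|$ over the grid $s\in y^a\mathbb{Z}\cap[0,T]$. Then $\mathbb{E}[M(y)^b]\le Cy^{-a}$, so $\mathbb{E}M(y)\le C^{1/b}y^{-a/b}$, and $\int_0^1M(y)\,dy<\infty$ almost surely.

Given $t$, let $s$ be the last grid point in $[0,t]$. The driver is $\alpha$-H\"older for some $\alpha>1/a$. So by \eqref{rev} and \eqref{der}, for all $y$ below a random threshold that does not depend on $t$,
\[
|\hat f_{s,t}(iy)-iy|\le|U_t-U_s|+2y^{a-1}\le y/2,\qquad|\hat f_{s,t}'(iy)|\le e^{2y^{a-2}}\le e^2.
\]
By \eqref{flow} and Koebe's theorem, $\sup_t|\hat f_t'(iy)|\le12e^2M(y)$ for such $y$. This bound is integrable at $0$, so the continuous paths $t\mapsto\hat f_t(iy)$ converge uniformly as $y\downarrow0$. Now apply Theorem \ref{thm:RS}.
\end{proof}

\end{document}
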